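\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\PGL}{\mathsf{PGL}(2,\Z)}
\newcommand{\PSL}{\mathsf{PSL}(2,\Z)}
\newcommand{\SL}{\mathsf{SL}(2,\C)}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Sp}{\Sigma_{\lambda,\alpha}}

\begin{document}

\title[Sturmian Hamiltonians with complex coupling]
{Sturmian Hamiltonians with complex coupling and the modular group action on cubic surfaces}
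\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sturmian Hamiltonian with frequency $\alpha$ and coupling $\lambda$ is a discrete Schr\"odinger operator whose spectrum, for real $\lambda\neq0$, is a Cantor set of zero length. For complex $\lambda$ the spectrum is governed by the action of the modular group on the cubic surface
\[ x^2+y^2+z^2-xyz=\lambda^2+4. \]
We show that the spectrum is a Cantor set of zero area for every irrational $\alpha$ whenever $|\lambda^2+4|\ge12$, and hence whenever $|\lambda|\ge4$.

The constant $4$ is optimal. If $\lambda$ is purely imaginary and $0<|\lambda|<4$, or is close enough to such a value, then every interval of frequencies contains uncountably many badly approximable $\alpha$ for which the spectrum contains a disc. The Lyapunov exponent vanishes on this disc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

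The subject of this paper is the standard model of a one-dimensional quasicrystal, with the potential allowed to take complex values. Such potentials describe media with gain or absorption. The basic theorem about the model with a real potential says that its spectrum is a Cantor set. We ask whether this remains true without self-adjointness, and answer the question through the dynamics of the modular group on a family of cubic surfaces.

Fix an irrational \emph{frequency} $\alpha\in(0,1)$ and a \emph{coupling} $\lambda\in\C\setminus\{0\}$. The \emph{Sturmian subshift} $\Omega_\alpha\subset\{0,1\}^\Z$ is the orbit closure of the sequence $\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor$. It is minimal and carries a unique invariant probability measure $\nu$. Each $\omega\in\Omega_\alpha$ defines an operator on $\ell^2(\Z)$:
\[ (H_\omega\psi)(n):=\psi(n+1)+\psi(n-1)+\lambda\omega_n\psi(n). \]
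Its spectrum $\Sp\subset\C$ does not depend on $\omega$ \cite{BLLS}. For $E\in\C$, the \emph{transfer matrices} of a letter $j\in\{0,1\}$ and of a word are
\[ M(j):=\begin{bmatrix}E-\lambda j&-1\\1&0\end{bmatrix},\qquad
M(j_1\dots j_n):=M(j_n)\cdots M(j_1), \]
and the \emph{Lyapunov exponent} is
\[ L(E):=\lim_{n\to\infty}\frac1n\int\log\|M(\omega_1\dots\omega_n)\|\,d\nu(\omega). \]

\subsection{The self-adjoint case}

For real couplings the nature of the spectrum depends on neither parameter. The following is due to S\"ut\H{o} \cite{S87,S89} when $\alpha$ is the golden mean, and to Bellissard--Iochum--Scoppola--Testard \cite{BIST} in general.

\begin{thm*}
Suppose that $\lambda$ is real and nonzero. For every irrational $\alpha$:
\begin{itemize}
\item $\Sp$ is the zero set of $L$.
\item $\Sp$ is a Cantor set of zero length.
\end{itemize}
\end{thm*}

\noindent
The second statement rests on Kotani's theorem \cite{K}: for an aperiodic ergodic potential taking finitely many real values, $L(E)>0$ for almost every real $E$. Much finer information is available for the golden mean; see Cantat \cite{C} and Damanik--Gorodetski--Yessen \cite{DGY}.

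Kotani's theorem does not apply to nonreal $\lambda$, and far less is known there. Beckus--Lenz--Lindner--Seifert \cite{BLLS} proved constancy of the spectrum. Gabel--Gallaun--Gro{\ss}mann--Lindner--Ukena \cite{GGGLU} and Hege--Moscolari--Teufel \cite{HMT} showed how to approximate pseudospectra, with examples at the couplings $-i$ and $1+i$ respectively. These results do not determine the topology or the area of $\Sp$. As far as we know, the validity of the Cantor property for all frequencies had not been decided for any nonreal coupling.

\subsection{The Main Theorem}

The answer depends on the parameter
\[ \mu:=\lambda^2+4. \]
Nonzero real couplings correspond to $\mu>4$, and nonzero purely imaginary couplings to $\mu<4$.

\begin{mainthm}
There is an open set $\mathcal U\subset\C\setminus\{0\}$, containing $i\gamma$ for every real $\gamma$ with $0<|\gamma|<4$, such that the following hold.
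\begin{enumerate}
\item Suppose that $|\lambda^2+4|\ge12$. Then $\Sp$ is a Cantor set of zero area for every irrational $\alpha$.
\item Suppose that $\lambda\in\mathcal U$. Then every open interval in $(0,1)$ contains uncountably many irrationals $\alpha$, with bounded partial quotients, for which $\Sp$ contains a disc.
\item For every $\lambda\ne0$ and every irrational $\alpha$, the spectrum is the zero set of $L$. For fixed $\lambda\neq0$, it has zero area for a residual set of $\alpha$.
\end{enumerate}
\end{mainthm}

\begin{cor*}
Let $\gamma$ be real and nonzero. Then $\Sigma_{i\gamma,\alpha}$ is a Cantor set for every irrational $\alpha$ if and only if $|\gamma|\ge4$.
\end{cor*}

Thus the Cantor property fails for arbitrarily weak imaginary potentials. The planar analogue of Kotani's theorem fails as well: a strictly ergodic aperiodic potential with two complex values can have zero Lyapunov exponent on an open subset of $\C$.

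The set $\mathcal U$ may also be taken to contain every $\lambda\ne0$ for which
\[ \begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
\begin{bmatrix}1&0\\ \lambda^2+4&1\end{bmatrix} \]
do not freely generate a discrete group (\S\ref{sec:dihedral}). We do not classify all couplings with $|\lambda^2+4|<12$, and we do not know whether the golden mean can occur in (2).

Both (1) and (2) are explained by tangencies. Each rational number defines a trace function on the cubic surface, and a twist in the modular group preserving that function. The twist rotates the level curves on which the trace lies in $(-2,2)$. When $-12<\mu<4$, rotating curves of two different twists are tangent. Near the tangency, suitable powers of both twists are close to the identity, and their iterated commutators supply the frequencies in (2). When $|\mu|\ge12$ such tangencies are absent, and the spectrum can be covered by univalent preimages of a disc.

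For $-12<\mu<-4$ our tangencies are not real points of the cubic. They are \emph{imaginary characters} in the sense of Goldman--McShane--Stantchev--Tan \cite{GMST}. The value $\mu=-12$ is the commutator trace $-14$ at which, in \cite{GMST}, hyperbolic structures on the two-holed projective plane appear.

The commutator method is due to Ghys \cite{Gh}. Rebelo--Roeder \cite{RR} applied it to cubic surfaces, and proved in particular that the action is locally nondiscrete for $\mu$ near $0$. Spectra with interior are known for other non-self-adjoint models. Chandler-Wilde--Chonchaiya--Lindner \cite{CCL} treat hopping terms with random signs, and Wang--You--Zhou \cite{WYZ} treat a class of quasiperiodic operators.

\section*{Notation and terminology}

Write $\D_r$ for the open disc of radius $r$ about $0\in\C$, and $P(r):=\D_r^3$. Distances in $P(r)$ are measured in the maximum norm.

A \emph{slope} is an element of $\Q\cup\{\infty\}$. Slopes $p/q$ and $p'/q'$ in lowest terms are \emph{neighbors} if $|pq'-p'q|=1$. Pairs of neighbors are the \emph{edges} of the Farey tessellation, and triples of mutual neighbors are its \emph{triangles}. Edges do not cross. The dual graph $\Tree$ is a trivalent tree. Apart from countably many, its ends correspond bijectively to the irrational numbers.

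The level two congruence subgroup of $\PSL$ is denoted by $\Gamma$. It is a free group of rank two and acts freely on $\Tree$.

For $\alpha=[0;a_1,a_2,\dots]$, the convergents are $c_k=p_k/q_k$.

\section{Characters and their bounded ends}

This section sets up the action of the modular group and attaches to each character a set of irrational numbers. The formalism is that of Bowditch \cite{B} and Tan--Wong--Zhang \cite{TWZ,TWZend}.

\subsection{The cubic surfaces}

A \emph{character} is a complex function $\chi$ on the set of slopes such that
\begin{equation}\label{eq:edge}
\chi(Z)+\chi(Z')=\chi(X)\chi(Y)
\end{equation}
whenever $XYZ$ and $XYZ'$ are the two triangles on an edge. We call $\chi(X)$ the \emph{label} of $X$, and often denote it by the corresponding lower case letter.

Since $\Tree$ is a tree, the labels on one triangle are arbitrary and determine $\chi$. We identify the set of characters with $\C^3$ by means of the triangle $\Delta=(\infty,0,1)$. Every label is then a polynomial on $\C^3$. By \eqref{eq:edge}, the quantity
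\begin{equation}\label{eq:cubic}
\mu=x^2+y^2+z^2-xyz
\end{equation}
is the same for all triangles $XYZ$. Denote its level surfaces by $S_\mu$. They are smooth for $\mu\ne0,4$. Since \eqref{eq:cubic} is monic in each variable, bounds on $\mu$ and on two labels of a triangle give a bound on the third.

The group $\PGL$ acts by $(g\chi)(X):=\chi(g^{-1}X)$. The action is generated by coordinate permutations and the \emph{Vieta involutions} $I_1,I_2,I_3$. Here $I_3(x,y,z)=(x,y,xy-z)$, and $I_1,I_2$ are defined similarly. The action therefore preserves $\mu$ and Lebesgue measure on $\C^3$. The subgroup $\Gamma$ is freely generated by $I_1I_3$ and $I_2I_3$.

\subsection{The neighbors of a slope}\label{sec:neighbors}

List the neighbors of a slope $X$ consecutively as $Y_j$, for $j\in\Z$. Then
\begin{equation}\label{eq:rec}
y_{j+1}=xy_j-y_{j-1}.
\end{equation}
If $x=2\cos t\ne\pm2$, then \eqref{eq:rec} and \eqref{eq:cubic} give
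\[ y_j=Ae^{ijt}+Be^{-ijt},\qquad AB=\frac{\mu-x^2}{4-x^2}. \]
In particular,
\begin{equation}\label{eq:growth}
\text{if $x\notin[-2,2]$ and $x^2\ne\mu$, then $|y_j|\to\infty$ as $j\to\pm\infty$.}
\end{equation}

The \emph{twist} $\tau_X\in\PSL$ fixes $X$ and sends $Y_{j+1}$ to $Y_j$. It is parabolic, and $\tau_X^2\in\Gamma$. Call a character \emph{$X$-elliptic} if $x\in(-2,2)$ and $x^2\ne\mu$, and \emph{elliptic} if it is $X$-elliptic for some $X$.

The $X$-elliptic characters with given $x$ and $\mu$ form a conic, parametrized by $A\in\C^*$. Near this conic, $(t,A,\mu)$ are holomorphic coordinates on $\C^3$, and
\begin{equation}\label{eq:twist}
\tau_X(t,A,\mu)=(t,e^{it}A,\mu).
\end{equation}

\subsection{The ladder of a frequency}

Let $\alpha\in(0,1)$ be irrational. Put $e_0:=[0,1]$. Cut $e_m$ at the mediant of its endpoints, and let $e_{m+1}$ be the part containing $\alpha$. We regard each $e_m$ as an edge, and call the sequence $(e_m)$ the \emph{ladder} of $\alpha$. It consists of all edges in $[0,1]$ whose endpoints enclose $\alpha$. The triangles between successive edges form a ray in $\Tree$ ending at $\alpha$.

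The \emph{pivot} of $e_m$ is the endpoint it shares with $e_{m+1}$. The other endpoint of $e_m$ is the \emph{predecessor} of $e_{m+1}$, and the predecessor of $e_0$ is $\infty$. Thus each $e_m$ spans a triangle with its predecessor. Every convergent $c_k$ with $k\ge1$ is a pivot, and $c_{k-1},c_k$ are the endpoints of $e_m$ for $m=a_1+\dots+a_k-1$.

\begin{definition}
An irrational $\alpha\in\R$ is a \emph{bounded end} of $\chi$ if a ray in $\Tree$ ending at $\alpha$ contains infinitely many triangles whose labels are bounded by a common constant.
\end{definition}

\noindent
This is a variant of the end invariants of \cite{TWZend}. It does not depend on the ray. If $\alpha$ is a bounded end of $\chi$, then $g\alpha$ is a bounded end of $g\chi$. The next lemma is a form of the escape criteria in \cite{S87,B}.

\begin{lem}\label{lem:escape}
Suppose that $K\ge2$ and $|\chi(\infty)|\le K$.
\begin{itemize}
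\item[(a)] If every $e_m$ has an endpoint with label of modulus at most $K$, then the labels of the pivots are bounded in terms of $K$ and an upper bound for $|\mu|$. Furthermore $\alpha$ is a bounded end of $\chi$.
\item[(b)] Otherwise, let $\xi_m,\eta_m,\zeta_m$ be the labels of the older endpoint, the newer endpoint and the predecessor of $e_m$. Then $|\eta_m|\to\infty$, and there is $\theta>1$ such that
\[ |\xi_m|>2,\qquad |\eta_m|\ge\theta|\zeta_m| \]
for all large $m$. In particular $\alpha$ is not a bounded end of $\chi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Consider the triangle with sides $e_m,e_{m+1}$. If the label of the pivot of $e_m$ exceeds $K$ in modulus, then the other two labels do not. So \eqref{eq:cubic} bounds it. The triangles on the edges $c_{k-1}c_k$ therefore have bounded labels.

(b) Take the first edge whose labels $\xi,\eta$ both exceed $K$ in modulus, and put $2\theta:=\min(|\xi|,|\eta|)$. The label $\zeta$ of its predecessor has modulus at most $K$. Hence
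\begin{equation}\label{eq:escape}
|\xi|,|\eta|\ge2\theta,\qquad |\zeta|\le|\xi\eta|/2.
\end{equation}
The label $\eta'=\xi\eta-\zeta$ of the mediant then satisfies
\[ |\eta'|\ge|\xi\eta|/2\ge\theta\max(|\xi|,|\eta|). \]
So \eqref{eq:escape} holds for the next edge, whichever endpoint is the pivot. The assertions follow by induction.
\end{proof}

\subsection{Ends shared by an open set}

The proof below plays an invariant volume against a shrinking family of sets, as in \cite[\S8.4]{GMST}.

\begin{lem}\label{lem:boundedtype}
Suppose that $\alpha\in(0,1)$ is a bounded end of every character in a nonempty open set $W\subset\C^3$. Then $\alpha$ has bounded partial quotients.
\end{lem}

\begin{proof}
We may assume that $W$ is bounded. By Lemma~\ref{lem:escape}, one constant $C$ bounds $|\mu|$ and all $|\chi(c_k)|$ on $W$. For $a\in\Z$, put
\[ W_a:=\{\chi : |\mu|,\,|\chi(\infty)|,\,|\chi(0)|,\,|\chi(a)|\le C\}. \]
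These sets lie in a fixed bounded set. The neighbors of $\infty$ are the integers, so by \eqref{eq:growth} almost every character lies in only finitely many $W_a$. Hence the volume of $W_a$ tends to $0$ as $a\to\infty$.

Some element of $\PGL$ sends $c_{k-1},c_k,c_{k+1}$ to $0,\infty,a_{k+1}$. It preserves volume and maps $W$ into $W_{a_{k+1}}$. Thus the $a_{k+1}$ are bounded.
\end{proof}

\section{The spectrum in terms of characters}

We now identify the energy plane with a line in $S_\mu$, and the spectrum with the points of that line having $\alpha$ as a bounded end. This extends the description in \cite{S87,BIST} to complex couplings, and yields part (3) of the Main Theorem.

\subsection{The line of energies}

Define pairs of words along the ladder by $(u_0,v_0):=(0,1)$ and
\[ (u_{m+1},v_{m+1}):=
\begin{cases}
(u_m,u_mv_m)&\text{if the pivot of $e_m$ is its left endpoint,}\\
(u_mv_m,v_m)&\text{otherwise.}
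\end{cases} \]
The word attached to an endpoint $p/q$ has length $q$. We use three known facts.
\begin{itemize}
\item For each $m$, every $\omega\in\Omega_\alpha$ is a concatenation of copies of $u_m$ and $v_m$. This is the usual desubstitution of Sturmian sequences \cite[Chapter~2]{L}.
\item The spectrum of $H_\omega$ is independent of $\omega$. If $E$ belongs to it, then $H_{\omega'}\psi=E\psi$ has a bounded nonzero solution for some $\omega'\in\Omega_\alpha$. See \cite[\S4]{BLLS}, which builds on \cite{CL}.
\item A pair $P,Q\in\SL$ with $\tr[P,Q]\ne2$ is determined up to conjugacy by $\tr P$, $\tr Q$ and $\tr P^{-1}Q$ (see \cite{Go}).
\end{itemize}

Define
\[ \chi_E:=(2,\,E,\,E-\lambda). \]
Then $\chi_E\in S_\mu$ with $\mu=\lambda^2+4$. The coordinates of $\chi_E$ are the traces of $M(0)^{-1}M(1)$, $M(0)$ and $M(1)$. By induction and the identity $\tr PQ+\tr P^{-1}Q=\tr P\tr Q$, the traces of
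\[ M(u_m),\qquad M(v_m),\qquad M(u_m)^{-1}M(v_m) \]
are the labels of the endpoints and of the predecessor of $e_m$. The commutator of the first two matrices has trace $\mu-2\neq2$. For $p/q\in[0,1]$, the label $\chi_E(p/q)$ is a monic polynomial of degree $q$ in $E$.

\subsection{The spectral criterion}

\begin{prop}\label{prop:criterion}
Let $\lambda\ne0$. The following are equivalent:
\begin{itemize}
\item[(i)] $E\in\Sp$;
\item[(ii)] every $e_m$ has an endpoint $X$ with $|\chi_E(X)|\le2$;
\item[(iii)] $\alpha$ is a bounded end of $\chi_E$;
\item[(iv)] $L(E)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Lemma~\ref{lem:escape}, with $K=2$, shows that (ii) and (iii) are equivalent.

Suppose that (ii) holds. By the Cayley--Hamilton theorem,
\begin{align*}
M(uuv)&=\big(\tr M(u)\big)M(uv)-M(v),\\
M(uvv)&=\big(\tr M(v)\big)M(uv)-M(u).
\end{align*}
At each step of the ladder, the trace occurring here is the label of the pivot, and is bounded. So the largest of the norms of $M(u_m)$, $M(v_m)$, $M(u_mv_m)$ grows by at most a constant factor per step. The word $w_k$ attached to $c_k$ therefore satisfies
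\[ \log\|M(w_k)\|\le C(a_1+\dots+a_k). \]
Since $q_j\ge a_jq_{j-1}$ and $q_{j+2}\ge2q_j$, we have $q_k\ge2^{(k-3)/2}a_j$ for all $j\le k$. Hence $\log\|M(w_k)\|=o(q_k)$. Every $\omega$ is a concatenation of $w_{k-1}$ and $w_k$. Letting $k$ grow, we obtain
\begin{equation}\label{eq:subexp}
\sup_{\omega}\log\|M(\omega_1\dots\omega_n)^{\pm1}\|=o(n).
\end{equation}
This proves (iv).

Assume now that $H_\omega-E$ is invertible, and let $\psi:=(H_\omega-E)^{-1}\mathbf 1_{\{0\}}$. Conjugation by the weight $e^{\delta\min(|n|,N)}$ changes $H_\omega$ by $O(\delta)$ in norm, uniformly in $N$. For small $\delta$, the weighted norms of $\psi$ are thus bounded independently of $N$, so $\psi$ decays exponentially. (This is the Combes--Thomas argument.) It solves the eigenvalue equation at all $n\ne0$, and one of the vectors $(\psi(1),\psi(0))$, $(\psi(0),\psi(-1))$ is nonzero. This contradicts \eqref{eq:subexp}, and proves (i).

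Suppose that (ii) fails. By Lemma~\ref{lem:escape}(b), some $e_m$ has labels with $|\xi|>2$ and $|\eta|>|\zeta|+2$. Write $\zeta=\kappa+\kappa^{-1}$ with $|\kappa|\ge1$. Then $|\eta|-|\kappa|>1$. The matrices $M(u_m),M(v_m)$ are, in some order, simultaneously conjugate to
\[ P=\begin{bmatrix}\xi&-1\\1&0\end{bmatrix},\qquad
Q=\begin{bmatrix}\eta&-\kappa\\ \kappa^{-1}&0\end{bmatrix}. \]
Both preserve the cone $\{(z_1,z_2):|z_2|\le|z_1|\}$. On it they multiply $|z_1|$ by at least $\min(|\xi|-1,|\eta|-|\kappa|)>1$. So the norms $\|M(\omega_1\dots\omega_n)\|$ grow exponentially, uniformly in $\omega$, and $L(E)>0$.

A bounded nonzero solution would give a bounded orbit $(\Psi_j)_{j\in\Z}$ of nonzero vectors under a sequence of $P$'s and $Q$'s. Let $\Phi_j$ be the image at time $0$ of the vector $(1,0)$ placed at time $-j$. Then $\Phi_j$ lies in the cone and $\|\Phi_j\|\to\infty$, while
\[ \det(\Psi_0,\Phi_j)=\det\big(\Psi_{-j},(1,0)\big) \]
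is bounded. Hence $\Psi_0$ lies in the cone and its forward orbit is unbounded, a contradiction. So (i) fails.
\end{proof}

\begin{cor}\label{cor:perfect}
$\Sp$ has no isolated points.
\end{cor}

\begin{proof}
The function $L$ is subharmonic and nonnegative. Off the spectrum, the transfer matrices grow uniformly exponentially, so the cocycle is uniformly hyperbolic. Its unstable direction then depends holomorphically on $E$, and $L$ is harmonic there (see \cite{Ru}). An isolated point of $\Sp$ would be a removable singularity of $L$ at which $L$ has a strict minimum. This is impossible.
\end{proof}

\subsection{Generic frequencies}

\begin{prop}
Let $\lambda\ne0$ and let $X\in(0,1)$ be rational. The area of $\Sp$ tends to $0$ as $\alpha\to X$. Consequently it vanishes for a residual set of $\alpha$.
\end{prop}

\begin{proof}
For almost every $E$, the character $\chi_E$ satisfies the hypothesis of \eqref{eq:growth} at $X$. If $\alpha$ is close to $X$, its ladder contains an edge $Y_jY_{j+1}$ with $|j|$ large. By Proposition~\ref{prop:criterion}, such an $E$ lies outside $\Sp$ once $\alpha$ is close enough to $X$. All the spectra lie in $\overline\D_{2+|\lambda|}$, so dominated convergence gives the first assertion. For each $k$, the frequencies with area less than $1/k$ therefore contain a dense open subset of the irrationals.
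\end{proof}

\section{Couplings with $|\mu|\ge12$}

This section proves part (1) of the Main Theorem. Throughout, $\mu=\lambda^2+4$ is fixed and $|\mu|\ge12$. We show that a small label is locally a holomorphic function of two small labels which are its nonconsecutive neighbors. Each spectral point determines an infinite chain of small labels, and this chain yields a nest of univalent discs. For large real couplings, univalent branches of trace polynomials were used by Damanik--Tcheremchantsev \cite{DT}.

\subsection{Absence of tangencies}

We keep the notation of \S\ref{sec:neighbors}, and write
\[ \pi_n:=(y_0,y_n)\colon S_\mu\longrightarrow\C^2. \]
By the action of $\PGL$, the statements below do not depend on $X$ or on the consecutive numbering of its neighbors. Put $\beta:=4.1$.

\begin{lem}\label{lem:three}
Suppose that $n\ge3$, and that $\chi\in S_\mu$ satisfies $|x|\le2$ and $|y_0|^2,|y_n|^2\le\beta$. Then $|x|<2$, and $\pi_n$ is a local biholomorphism at $\chi$.
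\end{lem}

\begin{proof}
Write $x=2\cos t$, and put
\[ c:=\cos t,\quad s:=\sin t,\quad T:=\cos nt,\quad U:=\frac{\sin nt}{\sin t}. \]
Here $U$ is a polynomial in $c$, and $1-T^2=s^2U^2$. Put also
\[ w:=\mu-x^2=\lambda^2+4s^2,\qquad R_j:=y_{j+1}-cy_j. \]
From \eqref{eq:cubic} and \eqref{eq:rec},
\begin{equation}\label{eq:ids}
R_j^2=w-s^2y_j^2,\qquad y_n=Ty_0+UR_0,\qquad R_n=TR_0-s^2Uy_0.
\end{equation}
The first two identities give
\begin{equation}\label{eq:wU}
wU^2=y_0^2+y_n^2-2Ty_0y_n.
\end{equation}
Let $r:=|x|^2\le4$, so that $|w|\ge12-r$, and let $\varepsilon:=\beta|s|^2/|w|$.

We first bound $\varepsilon$. Let $N_-\le N_+$ be the two numbers $|1\pm T|$. By \eqref{eq:wU} and the maximum principle in $y_0,y_n$,
\[ |w||U|^2\le2\beta\max_{\phi\in\R}|\cos\phi-T|=2\beta N_+. \]
Multiply by $|s|^2$ and use $|sU|^2=N_-N_+$. This gives $N_-\le2\varepsilon$, and hence $N_+\le2+2\varepsilon$. Therefore
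\begin{equation}\label{eq:Ubound}
|U|^2\le\frac{4\beta(1+\varepsilon)}{12-r},
\end{equation}
and $\cosh(n\Imag t)=(N_-+N_+)/2\le1+2\varepsilon$. Comparing power series,
\[ |s|^2+|c|^2=\cosh(2\Imag t)\le1+\frac4{n^2}\big(\cosh(n\Imag t)-1\big)\le1+\frac{8\varepsilon}9. \]
Since $(12-r)\varepsilon\le\beta|s|^2$ and $|c|^2=r/4$, it follows that
\[ \Big(12-r-\frac{8\beta}9\Big)\varepsilon\le\frac\beta4(4-r). \]
The coefficient of $\varepsilon$ is at least $\frac\beta4(8-r)$. So
\begin{equation}\label{eq:eps}
\varepsilon\le\frac{4-r}{8-r}.
\end{equation}
If $r=4$, then $s=0$ and $|U|=n\ge3$, contradicting \eqref{eq:Ubound}. Thus $|x|<2$, and $s\ne0$.

By \eqref{eq:ids}, $|R_0|^2$ and $|R_n|^2$ are at least $|w|(1-\varepsilon)>0$. The derivative of the cubic with respect to $y_1$ is $2R_0$, so $(t,y_0)$ are local coordinates on $S_\mu$. In these coordinates
\[ y_n=y_0\cos nt+\frac{R_0}s\sin nt,\qquad
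\Big(\frac{R_0}s\Big)^2=\frac{\lambda^2}{s^2}+4-y_0^2. \]
Differentiation gives
\[ sR_0\,\frac{\partial y_n}{\partial t}=nR_0R_n-\lambda^2cU. \]
Suppose that this vanishes. Since $|\lambda|^2\le|w|(1+\varepsilon)$, inequality \eqref{eq:Ubound} implies
\[ 9(1-\varepsilon)^2\le(1+\varepsilon)^2|c|^2|U|^2\le\frac{\beta r(1+\varepsilon)^3}{12-r}. \]
Inserting \eqref{eq:eps}, we obtain
\[ 18(8-r)(12-r)\le\beta r(6-r)^3. \]
For $0\le r\le4$ the left side is at least $576$. The right side is largest at $r=3/2$, where it is less than $561$. This contradiction shows that $\partial y_n/\partial t\ne0$.
\end{proof}

The constant $12$ is dictated by the case $n=2$.

\begin{lem}\label{lem:two}
Suppose that $\chi\in S_\mu$ satisfies $|x|,|y_0|,|y_2|\le2$. Then $|x|<2$, and $\pi_2$ is a local biholomorphism at $\chi$, unless
\begin{equation}\label{eq:corner}
\mu=-12,\qquad y_0=y_2=\pm2,\qquad x^2=-4.
\end{equation}
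\end{lem}

\begin{proof}
In the variables $x,y_0,y_1,y_2$, the surface is defined by
\[ xy_1=y_0+y_2,\qquad x^2+y_1^2-y_0y_2=\mu. \]
So $\pi_2$ is a local biholomorphism wherever $y_1^2\ne x^2$. If $y_1^2=x^2$, or if $|x|=2$, then $|y_1|\le2$. The second equation then forces $|\mu|=12$ and
\[ x^2=y_1^2=-y_0y_2=\mu/3. \]
The first gives $|y_0+y_2|=4$, so $y_0=y_2$. Its square now reads $y_0^4=4y_0^2$, and \eqref{eq:corner} follows.
\end{proof}

\subsection{Univalent branches}

The values of $x$ at the characters in Lemma~\ref{lem:two} form a compact subset of $\D_2\cup\{\pm2i\}$. Let $\Lambda_0\subset\overline\D_2$ be its convex hull. Then $\pm2\notin\Lambda_0$, so \eqref{eq:corner} cannot occur when $y_0\in\Lambda_0$.

The characters with $|x|=2$ or $y_1^2=x^2$ form a closed set. By compactness there is $\rho\in(2,\sqrt\beta)$ such that none of them satisfies $|x|\le2$, $y_0\in\Lambda_0$ and $|y_2|\le\rho$.

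Call a triple $(n,\Lambda,\sigma)$ \emph{admissible} in the following cases:
\begin{itemize}
\item $n\ge2$, $\Lambda=\overline\D_2$ and $\sigma=2$;
\item $n\ge3$, $\Lambda=\overline\D_2$ and $\sigma=\rho$;
\item $n=2$, $\Lambda=\Lambda_0$ and $\sigma=\rho$.
\end{itemize}
In each case, $|x|<2$ and $\pi_n$ is a local biholomorphism at every point of
\[ \mathcal Z:=\{\chi\in S_\mu : |x|\le2,\ \pi_n(\chi)\in\Lambda\times\D_\sigma\}. \]

\begin{lem}\label{lem:univalent}
Let $(n,\Lambda,\sigma)$ be admissible. Let $\xi\mapsto\chi(\xi)$ be a holomorphic map $\D_2\to S_\mu$ along which $x=\xi$ and $y_0\in\Lambda$. Then $y_n$ maps each component $V$ of $\{\xi\in\D_2:|y_n(\xi)|<\sigma\}$ biholomorphically onto $\D_\sigma$.
\end{lem}

\begin{proof}
The map $\pi_n\colon\mathcal Z\to\Lambda\times\D_\sigma$ is a proper local homeomorphism, hence a covering. It is trivial because its base is convex. The connected set $\chi(V)$ lies in one sheet. On that sheet $x=F(y_0,y_n)$, where $F\colon\Lambda\times\D_\sigma\to\D_2$ is locally the restriction of a holomorphic function.

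For $\eta\in\D_\sigma$, the holomorphic map $\xi\mapsto F(y_0(\xi),\eta)$ sends $\D_2$ into a compact subset of $\D_2$. By the Schwarz lemma it has at most one fixed point. Every $\xi\in V$ with $y_n(\xi)=\eta$ is fixed, so $y_n$ is injective on $V$.

If $\xi_k\in V$ and $y_n(\xi_k)$ converges in $\D_\sigma$, then $\xi_k=F(y_0(\xi_k),y_n(\xi_k))$ stays in a compact subset of $\D_2$. Its limit points lie in $V$. Thus $y_n\colon V\to\D_\sigma$ is proper, and therefore onto.
\end{proof}

\subsection{The chain of a spectral point}

Fix $\alpha$. If $X$ is $\infty$ or an endpoint of an edge of the ladder, then $X$ is the predecessor of exactly one edge, which we denote by $e(X)$. For $X\neq\infty$, it is the first edge after those containing $X$.

Let $E\in\Sp$. Define its \emph{chain} $X_0,X_1,\dots$ as follows. Put $X_0:=\infty$. Let $X_{N+1}$ be the pivot of $e(X_N)$ if its label has modulus at most $2$, and the other endpoint of $e(X_N)$ otherwise. By Proposition~\ref{prop:criterion}, $|\chi_E(X_N)|\le2$ for all $N$.

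\begin{lem}\label{lem:chain}
Let $N\ge1$.
\begin{itemize}
\item[(a)] The neighbors of $X_N$ can be numbered so that $X_{N-1}=Y_0$ and $X_{N+1}=Y_{n_N}$, where $n_N\ge2$.
\item[(b)] $|\chi_E(X_N)|<2$.
\item[(c)] $X_N$ is a locally constant function of $E\in\Sp$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Both slopes are neighbors of $X_N$. Let $Z$ be the endpoint of $e(X_{N-1})$ other than $X_N$. If $X_N$ is the pivot of this edge, then $Z$ belongs to no later edge. If $Z$ is the pivot, then $|\chi_E(Z)|>2$. In either case $X_{N+1}\ne Z$. So $X_{N+1}$ is interior to the interval $e(X_{N-1})$, while $X_{N-1}$ is exterior to it. Thus they are distinct and are not neighbors.

(b) If $|\chi_E(X_N)|=2$, then Lemmas~\ref{lem:three} and~\ref{lem:two} give $\chi_E(X_N)=\pm2i$ and $\chi_E(X_{N+1})=\pm2$. The same reasoning at $N+1$ gives $\chi_E(X_{N+1})=\pm2i$, a contradiction.

(c) By (b), the label of the pivot of $e(X_{N-1})$ does not have modulus $2$. The choice of $X_N$ is therefore stable, and (c) follows by induction.
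\end{proof}

Fix $E\in\Sp$ and its chain. Let $x_N$ denote the polynomial $E'\mapsto\chi_{E'}(X_N)$. For $N\ge1$, let $V_N$ and $V_N'$ be the components containing $E$ of $x_N^{-1}(\D_2)$ and $x_N^{-1}(\D_\rho)$.

\begin{lem}\label{lem:nest}
For all $N\ge1$, the map $x_N\colon V_N\to\D_2$ is biholomorphic and $V_{N+1}\subset V_N$. For all $N$ in an infinite set $\mathcal N$, the map $x_N\colon V_N'\to\D_\rho$ is biholomorphic and $V_N'\subset V_{N-1}$.
\end{lem}

\begin{proof}
Assume that $x_N\colon V_N\to\D_2$ is biholomorphic and $|x_{N-1}|\le2$ on $V_N$. This holds for $N=1$, since $x_0=2$ and $x_1$ has degree one.

Apply Lemma~\ref{lem:univalent} to $(n_N,\overline\D_2,2)$, using $x_N$ as the parameter on $V_N$. We obtain a domain $V\subset V_N$, containing $E$, which $x_{N+1}$ maps biholomorphically onto $\D_2$. This map is proper, so $V$ is closed in $V_{N+1}$. Hence $V=V_{N+1}$, which completes the induction.

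If $n_N\ge3$, the same argument with $(n_N,\overline\D_2,\rho)$ shows that $N+1\in\mathcal N$. If $n_{N-1}=n_N=2$, then $x_{N-1}(V_N)\subset\Lambda_0$, because $x_{N-2},x_{N-1},x_N$ have modulus at most $2$ on $V_N$. The triple $(2,\Lambda_0,\rho)$ then shows that $N+1\in\mathcal N$. One of these two cases occurs for infinitely many $N$.
\end{proof}

\subsection{Total disconnectedness and zero area}

\begin{proof}[Proof of part (1) of the Main Theorem]
For $N\in\mathcal N$, let $\varphi_N\colon\D_\rho\to V_N'$ be the inverse of $x_N$. If $N<N'$ both lie in $\mathcal N$, then $\varphi_N^{-1}\circ\varphi_{N'}$ maps $\D_\rho$ into $\D_2$. It therefore has Lipschitz constant at most $2/\rho$ in the hyperbolic metric of $\D_\rho$. Hence the diameter of $V_N$ tends to $0$.

By Lemma~\ref{lem:chain}(c), all points in the component of $E$ in $\Sp$ have the same chain. By Lemma~\ref{lem:chain}(b), this component lies in every $V_N$, so it is a point. Thus $\Sp$ is totally disconnected. By Corollary~\ref{cor:perfect} it is a Cantor set.

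It remains to find holes of definite size near $E$. For $N\in\mathcal N$, let $Z$ be the endpoint of $e(X_{N-1})$ other than $X_N$, and put
\[ h(\xi):=\chi_{\varphi_N(\xi)}(Z),\qquad\xi\in\D_\rho. \]
The slopes $X_{N-1},X_N,Z$ form a triangle, and $|x_{N-1}|\le2$ on $V_N'$. By \eqref{eq:cubic}, $h$ is bounded independently of $N$, and
\[ |h(0)|^2\ge|\mu|-4\ge8. \]
By the maximum principle, $|h|\ge\sqrt8$ at some point of the circle $|\xi|=(2+\rho)/2$. By Cauchy's estimate, $|h|>2$ on a disc about that point whose radius $\delta<(\rho-2)/4$ is independent of $N$.

On this disc, both labels of $e(X_{N-1})$ exceed $2$ in modulus. By Proposition~\ref{prop:criterion}, its image under $\varphi_N$ misses $\Sp$. Put $d_N:=|\varphi_N'(0)|$, which tends to $0$. By Koebe's distortion theorem, the image has area at least $d_N^2/C$ and lies within distance $Cd_N$ of $E$, where $C$ is independent of $N$.

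Hence $E$ is not a Lebesgue density point of $\Sp$. As $E$ was arbitrary, $\Sp$ has zero area.
\end{proof}

\section{Couplings with $-12<\mu<4$}

This section proves part (2) of the Main Theorem. Two group elements close to the identity produce an open set of characters with many common bounded ends. A high power of a twist moves this open set so that it meets the line of energies. Finally we construct the two elements at a tangency.

\subsection{Iterated commutators}

\begin{definition}
A \emph{slow box} is an open subset of $\C^3$, identified with $P(2)$ by a holomorphic chart, together with noncommuting elements $f,g\in\Gamma$. We require that $f^{\pm1}$ and $g^{\pm1}$ map $P(1)$ into $P(2)$ and move its points by at most $1/32$. The \emph{core} of the box is $P(1/4)$.
\end{definition}

\begin{prop}\label{prop:ends}
Uncountably many irrational numbers are bounded ends of every character in the core of a slow box.
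\end{prop}

\begin{proof}
Put $f_0:=f$, $g_0:=g$ and
\[ f_{n+1}:=f_ng_nf_n^{-1}g_n^{-1},\qquad g_{n+1}:=f_n^{-1}g_n^{-1}f_ng_n. \]
Let $G_n:=\{f_n^{\pm1},g_n^{\pm1}\}$. Each element of $G_{n+1}$ is a commutator of two elements of $G_n$. Put
\[ r_n:=\tfrac12+2^{-n-1},\qquad\varepsilon_n:=2^{-n-5}, \]
so that $r_n-r_{n+1}=8\varepsilon_n$.

We show by induction, following Ghys \cite{Gh}, that the elements of $G_n$ move the points of $P(r_n)$ by at most $\varepsilon_n$. Let $a,b\in G_n$, and write $a=\mathrm{id}+\hat a$ and $b=\mathrm{id}+\hat b$ in the chart. By Cauchy's estimate, $\hat a$ and $\hat b$ are $\frac14$-Lipschitz on $P(r_n-4\varepsilon_n)$. For $p\in P(r_{n+1})$, the points $q:=a^{-1}b^{-1}p$, $aq$ and $bq$ lie in this polydisc. Hence
\[ aba^{-1}b^{-1}p-p=abq-baq=\big(\hat a(bq)-\hat a(q)\big)-\big(\hat b(aq)-\hat b(q)\big) \]
has norm at most $\varepsilon_n/2=\varepsilon_{n+1}$, as required.

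Since $\Gamma$ is free, $f$ and $g$ freely generate a subgroup. As reduced words in $f,g$, the four elements of $G_n$ begin with four different letters. Indeed, if this holds for $n$, then no cancellation occurs in $f_{n+1},f_{n+1}^{-1},g_{n+1},g_{n+1}^{-1}$, and these begin with $f_n,g_n,f_n^{-1},g_n^{-1}$ respectively.

Choose $w_n\in G_n$ successively so that the infinite word $w_0w_1w_2\cdots$ is reduced. There are at least three choices at each step, so we obtain uncountably many infinite words. Put $h_n:=w_0\cdots w_n$. If $\chi$ lies in the core, then
\[ h_n^{-1}\chi=w_n^{-1}\cdots w_0^{-1}\chi\in P(1/2) \]
for all $n$, because $\sum\varepsilon_n=1/16$. So the labels of $\chi$ on the triangles $h_n\Delta$ are bounded.

The group $\langle f,g\rangle$ acts freely on $\Tree$, and cocompactly on an invariant subtree. Its orbit map is therefore a quasi-isometric embedding. It follows that the triangles $h_n\Delta$ tend to infinity within bounded distance of a ray, and that different infinite words give different ends of $\Tree$. By \eqref{eq:edge}, the labels of $\chi$ are bounded on infinitely many triangles of this ray. All but countably many of these ends are irrational numbers.
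\end{proof}

\subsection{Returning to the line of energies}

\begin{prop}\label{prop:discs}
Let $\lambda\ne0$ and $\mu=\lambda^2+4$. Suppose that the core of some slow box contains an elliptic character in $S_\mu$. Then every open interval $J\subset(0,1)$ contains uncountably many $\alpha$, with bounded partial quotients, for which $\Sp$ contains a disc.
\end{prop}

\begin{proof}
Choose a rational $X\in J$. The group $\PGL$ is transitive on slopes. So, by Proposition~\ref{prop:ends}, there are an open set $W\subset\C^3$, an $X$-elliptic character $\chi\in W\cap S_\mu$, and an uncountable set $\mathcal A$ of common bounded ends of the characters in $W$. Write $\chi=(t_0,A_*,\mu)$ in the coordinates of \eqref{eq:twist}.

The polynomial $E\mapsto\chi_E(X)$ is nonconstant, so it takes the value $2\cos t_0$ at some $E_0$. For $E$ near $E_0$, write
\[ \chi_E=\big(t(E),A(E),\mu\big),\qquad t(E_0)=t_0. \]
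Choose complex numbers $t_n=t_0+O(1/n)$ with $e^{int_n}=A_*/A(E_0)$. The function $t(E)$ is open, so $t(E_n)=t_n$ for large $n$ and some sequence $E_n\to E_0$. By \eqref{eq:twist},
\[ \tau_X^n\chi_{E_n}=\big(t_n,e^{int_n}A(E_n),\mu\big)\longrightarrow\chi. \]
Hence the open set
\[ O_n:=\{E\in\C:\chi_E\in\tau_X^{-n}W\} \]
is nonempty for all $n\ge n_0$, say.

Since $\tau_X$ is parabolic, $\tau_X^{-n}\alpha'\to X$ for every $\alpha'\in\mathcal A$. Thus $J\cap\tau_X^{-n}\mathcal A$ is uncountable for some $n\ge n_0$. Each $\alpha$ in this set is a bounded end of every character in $\tau_X^{-n}W$. By Proposition~\ref{prop:criterion}, $O_n\subset\Sp$. By Lemma~\ref{lem:boundedtype}, $\alpha$ has bounded partial quotients.
\end{proof}

\subsection{Tangent twists}

\begin{prop}\label{prop:tangent}
Let $-12<\mu_0<4$. There is a slow box whose core contains an elliptic character in $S_\mu$ for every complex $\mu$ sufficiently close to $\mu_0$.
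\end{prop}

\begin{proof}
Let $XYZ$ and $XYZ'$ be adjacent triangles. Since $0<4-\mu_0<16$, the equation
\[ (2-z_0)(2-z_0')=4-\mu_0 \]
has an arc of solutions in $(-2,2)^2$. Along this arc $z_0'$ ranges over an open interval, and $z_0+z_0'$ vanishes at most twice. Choose a solution with $z_0+z_0'\ne0$ and $z_0'=2\cos(2\pi p/q)$, where $p,q$ are positive integers.

Let $\chi_0$ be the character with
\[ x=y=\sqrt{z_0+z_0'},\qquad z=z_0. \]
Then $z'=z_0'$ and $\mu=2(z_0+z_0')-z_0z_0'=\mu_0$. Furthermore
\[ \mu_0-z_0^2=x^2(2-z_0)\ne0, \]
and similarly for $z_0'$. So $\chi_0$ is both $Z$-elliptic and $Z'$-elliptic. In particular, $dz$ and $dz'$ are nonzero on the tangent plane of $S_{\mu_0}$ at $\chi_0$. Since $x=y$, this plane contains $\partial_x-\partial_y$, which is annihilated by $dz$ and by $dz'=y\,dx+x\,dy-dz$. The level curves of $z$ and $z'$ are therefore tangent at $\chi_0$.

Let $(t_0,A_0,\mu_0)$ be the coordinates \eqref{eq:twist} of $\chi_0$ with respect to $Z$. Define local coordinates $(u,v)$ on $S_{\mu_0}$ by $A=A_0e^{iu}$ and $t=t_0+v$. Tangency means that
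\[ z'-z_0'=O(|v|+|u|^2). \]
The element $g:=\tau_{Z'}^{2q}\in\Gamma$ fixes every character with $z'=z_0'$. So, near $\chi_0$,
\[ g^{\pm1}(u,v)-(u,v)=(z'-z_0')\,\Xi_\pm(u,v) \]
for holomorphic vector functions $\Xi_\pm$. Since $g$ preserves $z'$, the vectors $\Xi_\pm(0,0)$ lie in $\ker dz'=\ker dv$. Thus $g^{\pm1}$ change $u$ and $v$ respectively by
\begin{equation}\label{eq:displacement}
O(|v|+|u|^2)\qquad\text{and}\qquad O\big((|u|+|v|)(|v|+|u|^2)\big).
\end{equation}

By Dirichlet's theorem there are arbitrarily large integers $m$, and real numbers $v_m$, with
\[ |v_m|\le2\pi/m^2,\qquad m(t_0+v_m)\in2\pi\Z. \]
Put $f:=\tau_Z^{2m}\in\Gamma$. The parabolics $f$ and $g$ have different fixed points, so they do not commute. By \eqref{eq:twist},
\[ f^{\pm1}(u,v)=\big(u\pm2m(v-v_m),\,v\big). \]

Now rescale the two directions at different rates:
\[ u=m^{-3/2}\tilde u,\qquad v=v_m+m^{-3}\tilde v. \]
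On the bidisc $|\tilde u|,|\tilde v|\le1$, the maps $f^{\pm1}$ fix $\tilde v$ and change $\tilde u$ by at most $2m^{-1/2}$. On the same bidisc $u=O(m^{-3/2})$ and $v=O(m^{-2})$, so the quantities in \eqref{eq:displacement} are $O(m^{-2})$ and $O(m^{-7/2})$. Hence $g^{\pm1}$ change both $\tilde u$ and $\tilde v$ by $O(m^{-1/2})$.

Fix $m$ so large that the chart is defined for $|\tilde u|,|\tilde v|\le2$ and all these displacements are at most $1/64$. Adjoin the invariant third coordinate $(\mu-\mu_0)/\delta$. By continuity, this gives a slow box when $\delta$ is small. Since $v_m$ is real, the points of its core with $\tilde u=\tilde v=0$ are $Z$-elliptic.
\end{proof}

\begin{proof}[Conclusion of the proof of the Main Theorem]
Let $\mathcal U$ be the interior of the set of $\lambda\ne0$ satisfying the hypothesis of Proposition~\ref{prop:discs}. Part (2) holds for every $\lambda\in\mathcal U$. If $\lambda=i\gamma$ with $0<|\gamma|<4$, then $\mu=4-\gamma^2\in(-12,4)$, and Proposition~\ref{prop:tangent} shows that $\lambda\in\mathcal U$.
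\end{proof}

\subsection{Dihedral characters}\label{sec:dihedral}

A second source of slow boxes gives an explicit open set of couplings in $\mathcal U$. It uses the linearization of the action at the characters $(0,0,z)$; compare \cite[\S8.3]{GMST}.

\begin{prop}
Suppose that $\lambda\ne0$ and that the matrices
\[ \begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
\begin{bmatrix}1&0\\ \lambda^2+4&1\end{bmatrix} \]
do not freely generate a discrete subgroup of $\SL$. Then $\lambda\in\mathcal U$. In particular, $\mathcal U$ contains all $\lambda$ with $|\lambda^2+4|<1$.
\end{prop}

\begin{proof}
Put $\mu_0:=\lambda^2+4$. By Proposition~\ref{prop:tangent} we may assume $\mu_0\ne0$. Let $z_0:=\sqrt{\mu_0}$. Then $(x,y,\mu)$ are local coordinates at $\chi_0:=(0,0,z_0)$.

The sign change $\epsilon(x,y,z):=(x,-y,-z)$ commutes with the Vieta involutions. The maps $\epsilon I_1I_3$ and $\epsilon I_2I_3$ fix $\chi_0$, and their derivatives on $S_{\mu_0}$ are
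\[ -\begin{bmatrix}1&z_0\\0&1\end{bmatrix},\qquad
\begin{bmatrix}1&0\\z_0&1\end{bmatrix}. \]
Let $D\colon\Gamma\to\SL$ send $I_1I_3$ and $I_2I_3$ to these two matrices, with the minus sign removed. The resulting pair is conjugate to the pair in the statement. For every $w\in\Gamma$, the element $w^2$ fixes $\chi_0$ with derivative $D(w)^2$.

By hypothesis there are $w\ne1$ with $D(w)$ arbitrarily close to the identity. One of the two generators, say $h$, does not commute with $w$. Since $\Gamma$ is free, $f:=w^2$ and $g:=hw^2h^{-1}$ do not commute. Both fix $\chi_0$, with derivatives as close to the identity as we wish. Rescaling $(x,y)$ and then $\mu-\mu_0$ gives a slow box. The points of its core with $x=y=0$ are elliptic, so $\lambda\in\mathcal U$.

The last assertion follows from Shimizu's lemma, by which the group is not discrete when $0<|\mu_0|<1$.
\end{proof}

\end{document}
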